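\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Sharp propagation boundary for weakly excitable waves in neural networks with nonlocal coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Long-range connections can stop excitation pulses in the FitzHugh--Nagumo model of cortical spreading depression. In simulations with cross coupling, the successful strengths and lengths form a Mexican hat. We derive the control domain from the equations in the weakly excitable limit. If $\eta$ is the distance of the rest state from the Maxwell level and $\epsilon$ is the recovery rate, we prove that the propagation boundary lies at $\epsilon=(R+o(1))\,\eta^2/\ln(1/\eta)$, where $R$ is obtained from one explicit scalar equation. Pulses exist on one side of this boundary, and no single pulse of any speed exists on the other. The result covers all four coupling schemes, their combinations, and symmetric kernels of either sign. Cross coupling of strength $K$ multiplies the critical recovery rate by $1+2K$ for short connections and by $1/(1+2K)$ for long ones. For weak coupling the effect changes sign exactly once, at an explicit fraction of the refractory length.

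\medskip\noindent
\textbf{Keywords:} excitability, control, nonlocal coupling, traveling pulses, propagation failure
\end{abstract}

\section{Introduction}

The aura of a migraine attack is attributed to spreading depression (SD), a slow wave of depolarization in the cortex \cite{LAU94}. Because the wave usually dies out after a limited distance, the tissue has been modeled as an excitable medium near the propagation boundary $\partial P$, beyond which traveling pulses cease to exist. A moderate change in the neural connectivity may then decide whether a wave spreads.

Dahlem, Schneider, Panchuk, Hiller and Sch\"oll \cite{DAH07} tested this idea by adding connections of length $\delta$ and strength $K$ to the FitzHugh--Nagumo (FHN) system. In their simulations, coupling a variable to itself stopped a pulse only for $K>0$. Coupling activator and inhibitor to each other worked for both signs, in a region of the $(\delta,K)$ plane shaped like a Mexican hat. They interpreted this as a shift of $\partial P$. The shift was later computed numerically for selected couplings \cite{DAH08}, and was related to effective parameters of the local system \cite{SCH09}. Bachmair and Sch\"oll \cite{BAC14} simulated distributed kernels and analyzed the linear stability of the rest state. On the rigorous side, Faye and Scheel \cite{FAY15} constructed pulses with nonlocal activator coupling in the limit of slow recovery at a fixed threshold, which is far from $\partial P$. We know of no formula for the shifted boundary and no proof of the Mexican-hat effect.

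Here we obtain both near the end of $\partial P$ where the recovery rate tends to zero. The coupling is not treated as a small perturbation: it may shift the boundary by an arbitrarily large factor. The signs found in the four control planes of \cite{DAH07} then follow from one equation.

\section{Excitable medium with a nonlocal network}

We consider the FHN system \cite{FIT61,NAG62} with $f(u)=u-u^3/3$ and four nonlocal terms,
\begin{align}
\partial_tu&=f(u)-v+\partial_x^2u+\eta\,C_{11}u+C_{12}v,\label{eq:u}\\
\partial_tv&=\epsilon\,(u+\beta-\gamma v+C_{21}u+C_{22}v).\label{eq:v}
\end{align}
At the Maxwell level $v=0$ the local activator equation has the standing front
\[
U(x)=\sqrt3\tanh(x/\sqrt2),\qquad \int U'=P:=2\sqrt3,\qquad \int U'^2=2\sqrt2 .
\]
We place the rest state at $(u_0,-\eta)$, where $\eta>0$ is small and $u_0=-\sqrt3+\eta/2+O(\eta^2)$ solves $f(u_0)=-\eta$. Thus $\beta=-u_0-\gamma\eta=\sqrt3-b_0\eta+O(\eta^2)$ with $b_0=\gamma+1/2$. The natural scales are
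\[
c_0=\sqrt{3/2}\,\eta,\qquad \lambda=\frac{c_0}{\epsilon},\qquad
\epsilon_0=\frac{\eta^2}{\ln(1/\eta)} .
\]
Without coupling, the fast pulse has speed close to $c_0$, and its refractory tail decays over the length $\lambda/b_0$.

This weakly excitable limit, and the description of a pulse by a front and a back, are classical \cite{TYS88,HAK99}. For local media, propagation failure has been studied by asymptotic and approximate methods \cite{HAG98,GOT04}, and the fast and slow pulses are known to be connected near the Maxwell level \cite{KRU97}. Our contribution concerns the effect of the network.

We measure connection lengths in units of $\lambda$ and set
\[
C_{ij}\phi(x)=\int_{(0,\infty)}\bigl[\phi(x+\lambda\ell)-2\phi(x)+\phi(x-\lambda\ell)\bigr]\,d\kappa_{ij}(\ell).
\]
The $\kappa_{ij}$ are fixed finite signed measures with finite first absolute moments. The two-point coupling of \cite{DAH07} is a point mass at $\ell=\delta/\lambda$. Its weight is $K/\eta$ for $\kappa_{11}$, $K$ for $\kappa_{12}$, and $K/\epsilon$ for $\kappa_{21}$ and $\kappa_{22}$. Define
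\begin{gather*}
\sigma_{ij}(\omega)=2\int(1-\cos\omega\ell)\,d\kappa_{ij}(\ell),\qquad h=1-P\int d\kappa_{11},\\
a=(1+\sigma_{12})(1-\sigma_{21}),\qquad \Gamma=\gamma+\sigma_{22},\qquad b=\Gamma+a/2 .
\end{gather*}
Throughout we assume
\begin{equation}\label{eq:H}
\inf_\omega\Gamma>0,\qquad \inf_\omega\,(a-\Gamma/4)>0 .
\end{equation}
Without coupling this says $0<\gamma<4$, so that the rest state is unique for small $\eta$. Condition \eqref{eq:H} also makes every Fourier mode of the rest state decay, since its linearization has negative trace and positive determinant. The instabilities described in \cite{BAC14} therefore do not occur.

Let $A$, $B$ and $\Gamma$ denote the convolutions whose symbols at wave number $k$ are $a(\lambda k)$, $\sigma_{11}(\lambda k)$ and $\Gamma(\lambda k)$. They are given by even finite measures. We write $\bar a$ for the atom of $A$ at the origin. It equals the mean value of $a$, so $\bar a>0$.

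A \emph{pulse} is a nonconstant traveling wave with $p=u-u_0\in H^2(\R)$ and $v+\eta\in H^1(\R)$. It is a \emph{single pulse} if $\{u>\vartheta\}$ is an interval, possibly empty, for every $|\vartheta|\le3/2$. In other words, it has one upstroke and one downstroke. By reflection we may take its speed $c$ to be nonnegative. For $c>0$ put
\[
\xi=x-ct,\qquad s=c/c_0,\qquad q=\epsilon/c=1/(\lambda s),\qquad Z=(1-C_{12})(v+\eta).
\]
With $g(p)=f(u_0+p)+\eta$ the profile equations are
\begin{align}
p''+cp'+g(p)&=Z+\eta Bp,\label{eq:p}\\
\Gamma Z-Z'/q&=Ap.\label{eq:Z}
\end{align}
Conversely, a solution in $H^2\times H^1$ gives a pulse, with $v+\eta=(\Gamma-\partial/q)^{-1}(1+C_{21})p$.

The cross couplings enter \eqref{eq:p}--\eqref{eq:Z} only through the product $a$. Hence strength $K$ in the activator equation and strength $-\epsilon K$ in the inhibitor equation give exactly the same activator profiles and speeds. This holds for all $\eta$ and $\epsilon$. The corresponding reflection of the control planes was observed and discussed in \cite{SCH09,BAC14}.

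\section{Shift of the propagation boundary by nonlocal interaction}

The network acts through the function
\begin{equation}\label{eq:I}
I(s)=\frac1\pi\int_\R\frac{s\,a(\omega)b(\omega)}{b(\omega)^2+s^2\omega^2}\,d\omega
=\frac1\pi\int_\R\frac{a(t/s)\,b(t/s)}{b(t/s)^2+t^2}\,dt .
\end{equation}
By the second form, $I$ is continuous and lies between two positive constants. By the first form, $sI(s)$ is strictly increasing. If $h>0$, there is thus a unique $s_*>0$ with
\begin{equation}\label{eq:R}
s_*I(s_*)=h\,\bar a,\qquad\text{and we set}\qquad R=s_*^2/\bar a .
\end{equation}
If $h\le0$, we set $s_*=R=0$. Without coupling, $I=1$ and $R=1$.

\begin{theorem}\label{thm}
Assume \eqref{eq:H}. For every $\theta>0$ there are $\eta_1,\epsilon_1>0$ such that the following holds for $0<\eta<\eta_1$.
\begin{enumerate}
\item[(a)] If $0<\epsilon\le(R-\theta)\epsilon_0$, then \eqref{eq:u}--\eqref{eq:v} has a single pulse. Its speed $c$ and the length $w$ of $\{u>0\}$ satisfy
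\[
c=(s_*+o(1))\,c_0,\qquad w=(R+o(1))\,\frac{\eta^2}{\sqrt2\,\epsilon}
\]
as $\eta\to0$, uniformly in $\epsilon$.
\item[(b)] If $(R+\theta)\epsilon_0\le\epsilon\le\epsilon_1$, there is no single pulse of any speed.
\end{enumerate}
\end{theorem}

Consider a medium with $\epsilon=r\epsilon_0$ and $0<r<1$, which supports pulses without the network. For small $\eta$, the network removes all single pulses if $R<r$ and fails to do so if $R>r$. We now evaluate $R$ for two-point coupling of scaled length $\ell$, beginning with the non-cross-coupled schemes.

\begin{corollary}\label{cor:ncc}
For self coupling of the activator, $R=\max(0,1-2\sqrt3K/\eta)^2$ for every $\ell$. For self coupling of the inhibitor with $K>0$, subject to \eqref{eq:H}, we have $R<1$ for every $\ell$, and $R\to1$ as $\ell\to0$ or $\ell\to\infty$.
\end{corollary}

\begin{corollary}\label{cor:cc}
For cross coupling, put $\kappa=K$ in the activator equation or $\kappa=-K/\epsilon$ in the inhibitor equation. Assume $0<\gamma<4$ and $1+4\kappa>\gamma/4$. Then
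\[
\lim_{\ell\to0}R=1+2\kappa,\qquad \lim_{\ell\to\infty}R=\frac1{1+2\kappa}.
\]
For each fixed $\ell>0$, moreover, $(1+2\kappa)R\to1$ as $\kappa\to\infty$.
\end{corollary}

Thus every admissible $\kappa\neq0$ acts in opposite directions at short and at long range. Also, for any $r>0$ and any $\ell>0$, a sufficiently large $\kappa$ achieves $R<r$.

\begin{proof}[Proof of the corollaries]
For activator self coupling, $I=\bar a=1$ and $s_*=\max(0,h)$.

In the other cases $h=1$, and $a$, $b$ in the second integral of \eqref{eq:I} are periodic functions of the phase $t\ell/s$. As $\ell\to0$, dominated convergence gives $I\to a(0)=1$. As $\ell\to\infty$, we may average over the phase, and $\int b\,(b^2+t^2)^{-1}dt=\pi$ gives $I\to\bar a$. Since $sI(s)$ is increasing, $s_*\to\bar a$ in the first limit and $s_*\to1$ in the second. This proves the limits in $\ell$, because $\bar a=1$ for self coupling and $\bar a=1+2\kappa$ for cross coupling.

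For $\kappa\to\infty$ substitute $t=\kappa y$ in $I/\kappa$. As $a\le2b$, the integrand is bounded by $C\min(1,y^{-2})$. The phase again oscillates rapidly, and $a/\kappa$ and $2b/\kappa$ tend to $2(1-\cos(\cdot))$, which has mean $2$. Hence $I/\bar a\to1$ and $s_*\to1$.

Finally, for inhibitor self coupling put $\kappa=K/\epsilon>0$ and $\bar b=b_0+2\kappa$. Then $I$ is $s/\pi$ times the integral of the real part of
\[
\frac1{b-is\omega}=\sum_{n\ge0}\frac{(2\kappa\cos\omega\ell)^n}{(\bar b-is\omega)^{n+1}} .
\]
The term $n=0$ contributes $1$. Each later term is the Fourier transform of a continuous nonnegative function, and for $n=1$ this function is positive at the origin. So $I>1$ and $R<1$.
\end{proof}

\section{Response of the refractory tail}

Below, $\|\cdot\|$ and $\ip\cdot\cdot$ refer to $L^2(\R)$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on $\eta$, $\epsilon$ or the pulse.

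Let $N(p)=g(p)+2p$, and let $S$ be the kernel with Fourier transform
\[
\widehat S(k)=\frac{a(\lambda k)/2}{b(\lambda k)-ik/q}.
\]
Adding $AZ/2$ to both sides of \eqref{eq:Z} shows that it is equivalent to $Z=S*(2p+Z)$. Given \eqref{eq:p}, it is therefore equivalent to
\begin{equation}\label{eq:S}
Z=\mathcal Z[p]:=S*\bigl(N(p)+p''+cp'-\eta Bp\bigr).
\end{equation}
Here $N(p)=(3-u_0^2)p+N_2(p)$, where $3-u_0^2=O(\eta)$ and $N_2(p)=-u_0p^2-p^3/3$. Note that $N'(p)=3-u^2$, and that $N(P)$ and $N_2(P)$ both equal $2P+O(\eta)$.

\begin{lemma}\label{lem}
Uniformly in $s>0$ and $w>0$, we have $|\widehat S|\lesssim(1+|k|/q)^{-1}$, $\|S\|\lesssim\sqrt q$, $\|S\|_\infty\lesssim q$, and
\begin{equation}\label{eq:even}
\int_{-w}^wS=\frac{qw}2\bigl(I(s)+O(qw)\bigr).
\end{equation}
For $s$ in a compact subset of $(0,\infty)$, the kernel depends continuously on $s$ in $L^1$, $\|S\|_1\lesssim1$, and $S'$ is a measure of total variation $O(q)$. For such $s$, as $w/\lambda\to0$,
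\begin{equation}\label{eq:odd}
\int_{-w}^0S-\int_0^wS=\frac{qw}2\bigl(\bar a+o(1)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds follow from $\inf b>0$. With $t=k/q$, write
\[
\frac1{b-it}=\frac1{1-it}+\frac{1-b}{(b-it)(1-it)} .
\]
The first term is the transform of $qe^{q\xi}\one_{\xi<0}$, and the second has norm $O(q)$ in $L^1(dk)$. As $A$ is a finite measure, $\|S\|_\infty\lesssim q$. The even part of $S$ is
\[
\frac q{4\pi}\int\frac{a(t/s)\,b(t/s)}{b(t/s)^2+t^2}\cos(q\xi t)\,dt=\frac q4\bigl(I(s)+O(q|\xi|)\bigr),
\]
since $\int(1-\cos yt)(1+t^2)^{-1}dt\le\pi|y|$. This gives \eqref{eq:even}.

By the moment assumption, $a'$ and $b'$ are bounded. So $a/(b-is\omega)$ lies in $H^1(d\omega)$ and depends continuously on $s$ there. The inequality $\|\phi\|_1\lesssim\|\widehat\phi\|_{H^1}$ and rescaling give the $L^1$ claims. Finally,
\[
-S'/q=A/2-(\Gamma+A/2)S
\]
as measures. This bounds $S'$ and shows that $S(-\xi)-S(\xi)=\frac q2A([-\xi,\xi])+O(q^2\xi)$ for almost every $\xi>0$. Integration over $(0,w)$ gives \eqref{eq:odd}.
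\end{proof}

For $\xi_-<\xi_+$ we use the notation
\[
E=(\xi_-,\xi_+),\quad w=\xi_+-\xi_-,\quad U_\pm=U(\cdot-\xi_\pm),\quad e_\pm=U_\pm',\quad \Theta=U_--U_+ .
\]
Thus $\Theta$ is a plateau of height $P$ with its front at $\xi_+$ and its back at $\xi_-$. If $w\to\infty$ and $w/\lambda\to0$, then
\begin{equation}\label{eq:B}
\ip{B\Theta}{e_\pm}\to P(1-h).
\end{equation}
Indeed, the shifted copies $\Theta(\cdot\pm\lambda\ell)$ drop out by dominated convergence, and the atom $2\int d\kappa_{11}$ of $B$ multiplies $\ip\Theta{e_\pm}\to P^2/2$.

\section{Failure of propagation beyond the boundary}

We prove Theorem \ref{thm}(b). It suffices to show that any sequence of single pulses with $\eta\to0$ and $\epsilon\to0$ satisfies
\begin{equation}\label{eq:goal}
\limsup\,\epsilon/\epsilon_0\le R .
\end{equation}
Nothing is assumed about their speeds or amplitudes.

\paragraph{Step 1: Uniform bounds.}
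Put $M=\|p'\|^2$. Completing the square gives $pg(p)\le(1-u_0^2/4)p^2$. Multiplying \eqref{eq:p} by $p$, we find
\begin{equation}\label{eq:id1}
M+\ip Zp=\int pg(p)-\eta\ip{Bp}p\le\bigl(\tfrac14+C\eta\bigr)\|p\|^2 .
\end{equation}
If $c=0$, then $\widehat Z=(a/\Gamma)\widehat p$, and \eqref{eq:id1} contradicts \eqref{eq:H}. So $c>0$. With
\[
d\nu=\frac{|\widehat p|^2\,dk}{2\pi(\Gamma^2+k^2/q^2)},
\]
equation \eqref{eq:Z} gives $\ip Zp=\int a\Gamma\,d\nu$ and $\|Z\|^2=\int a^2d\nu$. Multiplying \eqref{eq:p} by $p'$ and using the symmetry of $B$ gives $cM=\ip Z{p'}$, that is,
\begin{equation}\label{eq:id2}
\epsilon M=\int ak^2\,d\nu .
\end{equation}
Insert $\|p\|^2=\int(\Gamma^2+k^2/q^2)\,d\nu$ into \eqref{eq:id1}. By \eqref{eq:H} and \eqref{eq:id2} we get $M+\int d\nu\lesssim\epsilon M/q^2=cM/q$. Therefore
\begin{equation}\label{eq:apriori}
q\lesssim\sqrt\epsilon,\qquad q\|p\|^2\asymp cM,\qquad \|Z'\|^2\lesssim\epsilon M,\qquad
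\|Z\|_\infty^2\le\|Z\|\,\|Z'\|\lesssim cM .
\end{equation}

Next differentiate \eqref{eq:p} and multiply by $p'$. Since $\ip{Z'}{p'}=\int a\Gamma k^2d\nu\ge0$,
\[
\|p''\|^2+\int(u^2-1)p'^2\le C\eta M .
\]
We have $u^2-1\ge5/4$ where $|u|\ge3/2$. For a single pulse, the integral of $|p'|$ over $\{|u|<3/2\}$ is at most $6$. Hence
\[
\|p'\|_{H^1}^2\lesssim\int_{|u|<3/2}p'^2\le6\|p'\|_\infty\lesssim\|p'\|_{H^1} .
\]
So $\|p'\|_{H^1}\lesssim1$ and $M\lesssim\|p'\|_\infty\lesssim1$.

Evaluating \eqref{eq:p} at a maximum of $|p|$ gives $\|p\|_\infty^3\lesssim1+\|Z\|_\infty$. Evaluating it at a maximum of $|p'|$ then gives $c\|p'\|_\infty\lesssim1+\|Z\|_\infty$. Thus $cM\lesssim1+\sqrt{cM}$. It follows that $cM$, $\|p\|_\infty$, $\|Z\|_\infty$ and $c\|p'\|_\infty$ are bounded, and \eqref{eq:Z} gives $\|Z'\|_\infty\lesssim q$.

\paragraph{Step 2: The speed tends to zero.}
The set $\{u>-3/2\}$ is not empty. Otherwise $pg(p)\le-\frac54p^2$, which contradicts the equality in \eqref{eq:id1}. Write this set as $(z_-,z_+)$.

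Suppose that $c$ is bounded away from zero along a subsequence. Then $q\lambda=c_0/c\to0$. Equations \eqref{eq:p} and \eqref{eq:Z} give
\[
Z=T*\Bigl[\tfrac12\bigl(N(p)+p''+cp'-\eta Bp\bigr)+(A-1)p-(\Gamma-\gamma)Z\Bigr],
\]
where $T=qe^{b_0q\xi}\one_{\xi<0}$ has integral $1/b_0$ and total variation $2q$. The measures $A-1$ and $\Gamma-\gamma$ have mass zero and first absolute moments $O(\lambda)$. The last two terms therefore contribute $O(q\lambda)$. The terms $p''+cp'-\eta Bp$ contribute $O(q+\epsilon+\eta)$. At $z_+$ the convolution uses only points where $u\le-3/2$. There $N(p)\ge-C\eta^2$, because $N'=3-u^2$. Hence $Z(z_+)\ge-o(1)$.

Now set $\xi=z_++(1+c)\zeta$. By Step 1, $u_\zeta$ is bounded in $L^2\cap L^\infty$ and $Z_\zeta\to0$ uniformly. A subsequence converges locally uniformly to a bounded solution of
\[
\alpha^2u_{\zeta\zeta}+(1-\alpha)u_\zeta+f(u)=z,\qquad 0\le\alpha<1,\quad z\ge0,
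\]
with $u(0)=-3/2$, $u\le-3/2$ for $\zeta\ge0$, and $u_\zeta\in L^2$. It tends to roots of $f=z$ at both ends, and to the leftmost root at $+\infty$. With $F(u)=-(3-u^2)^2/12$, so that $F'=f$, we obtain
\[
(1-\alpha)\int u_\zeta^2=(F-zu)\big|_{\zeta=-\infty}-(F-zu)\big|_{\zeta=+\infty}\le0,
\]
because for $z\ge0$ the leftmost root maximizes $F(u)-zu$. So $u\equiv-3/2$, which is impossible since $f(-3/2)<0$. We conclude that $c\to0$, and by \eqref{eq:apriori} also $\|Z\|_\infty\to0$.

\paragraph{Step 3: Shape of the pulse.}
Every sequence of translates of $u$ now has a subsequence converging in $C^2_{\rm loc}$ to a bounded solution of $u''+f(u)=0$. These solutions are the constants $0$ and $\pm\sqrt3$, the periodic orbits around $0$, and the translates of $\pm U$.

The limit at $z_+$ must be a decreasing front, and the limit at $z_-$ an increasing one. Hence $\{u>0\}$ is an interval $E=(\xi_-,\xi_+)$ of length $w\to\infty$. At points whose distance from both $\xi_\pm$ diverges, the single-pulse condition forces $|u|\ge3/2$. The limit there is $\sqrt3$ inside $E$ and $-\sqrt3$ outside. Thus $\|p-\Theta\|_{C^1}\to0$. Let $\chi$ be the indicator of a neighborhood of $\{\xi_-,\xi_+\}$ of fixed radius, so large that $|3-u^2|\le1/2$ outside it.

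The operator $G=(2-c\partial-\partial^2)^{-1}$ is convolution with a positive kernel of mass $1/2$. By a Neumann series,
\[
\mathcal M=2-c\partial-\partial^2-(1-\chi)(3-u^2)+\eta B
\]
has an inverse of norm at most $1$ on $L^1$ and on $L^2$. The derivative of \eqref{eq:p} reads $\mathcal Mp'=\chi(3-u^2)p'-Z'$. Since $(2-\partial^2)e_\pm=(3-U_\pm^2)e_\pm$, the difference $\mathcal M\Theta'-\chi(3-u^2)p'$ tends to zero in $L^1\cap L^2$. Therefore
\begin{equation}\label{eq:dec}
p'=e_--e_++r_1+r_2,\qquad \|r_1\|_1+\|r_1\|\to0,\qquad \|r_2\|\lesssim\sqrt\epsilon .
\end{equation}
In particular $M\to4\sqrt2$ and $q\|p\|^2\asymp c$.

By \eqref{eq:S} and Lemma \ref{lem}, $\|Z\|\lesssim\sqrt q\,\|p\|^2+q+c+\eta\|p\|=o(\|p\|)$. Put $\rho=p-P\one_E$. We have
\[
p=G[N(p)-Z-\eta Bp],\qquad |N(p)-2P\one_E|\le C\chi+\tfrac12|\rho|+C\eta\one_E,
\]
and $\|2G\one_E-\one_E\|\lesssim1$. Hence $\|\rho\|\le C+\frac14\|\rho\|+o(\sqrt w+\|p\|)$. Together with the above this yields
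\begin{equation}\label{eq:sizes}
\|\rho\|+\|Z\|=o(\sqrt w),\qquad qw\asymp c,\qquad \epsilon w\asymp c^2 .
\end{equation}
It follows that $\|N_2(p)-2P\one_E\|_1=o(w)$. The other terms in \eqref{eq:S} obey
\[
\|S*p''\|_\infty\lesssim q\|p'\|_{H^1},\qquad c\|S*p'\|_\infty\lesssim c\sqrt q,\qquad
\eta\|S\|\,\|p\|\lesssim\eta\sqrt c .
\]
Since $q\asymp c/w=o(c)$, we obtain, uniformly on $\R$,
\begin{equation}\label{eq:Zshape}
Z=2P\,S*\one_E+o(c+\eta).
\end{equation}

\paragraph{Step 4: Balance of front and back.}
Let $y=Z+\eta Bp$. Then $\|y\|_\infty\lesssim c+\eta$ and $\|y\|=o(\sqrt w)$. By \eqref{eq:dec} and \eqref{eq:sizes}, uniformly over half-lines $J$,
\begin{equation}\label{eq:J}
\int_Jyp'=\int_Jy\,(e_--e_+)+o(c+\eta).
\end{equation}
The energy $H=\frac12p'^2+F(u)-F(u_0)+\eta p$ vanishes at $\pm\infty$ and satisfies $H'=yp'-cp'^2$. Also $F(u_0)=O(\eta^2)$.

Let $\xi_m$ be a point where $u$ attains its maximum $u_m$. Then $u_m\to\sqrt3$, and $\xi_m$ lies in $E$ at diverging distance from both ends. Compute $H(\xi_m)$ by integrating from each side, and add the results. The two integrals of $cp'^2$ cancel up to $o(c)$ by \eqref{eq:dec}. Using \eqref{eq:J}, we get
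\[
2F(u_m)+2\eta P=\ip y{e_-+e_+}+o(c+\eta).
\]
As $|Z'|\lesssim q$, we have $\ip Z{e_\pm}=PZ(\xi_\pm)+o(c)$. Now \eqref{eq:Zshape}, \eqref{eq:even} and $F\le0$ give
\begin{equation}\label{eq:balance}
P^2qw\,I(s)+\eta\ip{Bp}{e_-+e_+}\le2\eta P+o(c+\eta).
\end{equation}
Since $qw\asymp c$ and $I\asymp1$, this implies $c\lesssim\eta$. Consequently $w/\lambda\asymp c^2/\eta\to0$. By \eqref{eq:B} and $\|p-\Theta\|_\infty\to0$, inequality \eqref{eq:balance} becomes
\begin{equation}\label{eq:first}
Pqw\,I(s)\le2\eta h+o(\eta).
\end{equation}

A second relation comes from \eqref{eq:id2}, which can be written as
\[
c^2M/\epsilon=\ip{Ap}p-\int a\Gamma^2d\nu .
\]
The last term is $O(\|Z\|^2)=o(w)$. By \eqref{eq:sizes} and $w/\lambda\to0$, we have $\ip{Ap}p=P^2\bar aw+o(w)$. Inserting $M\to4\sqrt2$ and $c=sc_0$ gives
\begin{equation}\label{eq:second}
w=\frac{s^2}{\bar a}\,\frac{\eta^2}{\sqrt2\,\epsilon}\,(1+o(1)),\qquad
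Pqw=\frac{2s\eta}{\bar a}\,(1+o(1)).
\end{equation}
Thus \eqref{eq:first} reads $sI(s)\le h\bar a+o(1)$, and so $\limsup s\le s_*$.

\paragraph{Step 5: Minimal width.}
By \eqref{eq:J} and $c\lesssim\eta$, we have $H=O(\eta)$ on all of $\R$. Hence $|u_m-\sqrt3|\lesssim\sqrt\eta$. Wherever $0\le u\le\sqrt3$,
\[
|u'|\le\frac{3-u^2}{\sqrt6}+C\sqrt\eta\le\sqrt2\,(\sqrt3-u)+C\sqrt\eta .
\]
To rise from $0$ to $\sqrt3-C\sqrt\eta$ therefore takes a length of at least $\ln(1/\eta)/(2\sqrt2)-O(1)$. This applies on both sides of $\xi_m$, so
\[
w\ge\frac{\ln(1/\eta)}{\sqrt2}-O(1).
\]
Comparison with \eqref{eq:second} gives $\epsilon/\epsilon_0\le(1+o(1))s^2/\bar a$. This proves \eqref{eq:goal}. \qed

\section{Persistence of pulses inside the boundary}

We prove Theorem \ref{thm}(a) by a Lyapunov--Schmidt reduction around two distant fronts, a standard device for bistable equations (see, e.g., \cite{CAR89}). We may assume $R>\theta$. Let $(s,m)$ range over a small closed neighborhood of $(s_*,s_*/\bar a)$, and set
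\[
c=sc_0,\qquad w=\frac{ms\,\eta^2}{\sqrt2\,\epsilon},\qquad \xi_\pm=\pm w/2 .
\]
Then $Pqw=2\eta m$ and $w/\lambda\asymp\eta$. Since $ms$ is close to $R$ and $\epsilon\le(R-\theta)\epsilon_0$, we also have $w\to\infty$, $e^{-\sqrt2w}=o(\eta)$ and $q=o(\eta)$. All estimates below are uniform in $\epsilon$, $s$ and $m$. We seek $p=\Theta+\varphi$ solving
\[
\mathcal F(p):=p''+cp'+g(p)-\mathcal Z[p]-\eta Bp=0
\]
in the space $C_0^2$ of functions that vanish at infinity with their first two derivatives.

\paragraph{Step 1: The residual.}
For $\xi\ge0$ write $U_-=\sqrt3-d$, where $d\lesssim e^{-\sqrt2(\xi-\xi_-)}$. Then
\[
\Theta''+f(\Theta-\sqrt3)=-(3-U_+^2)\,d+O(d^2)=O(e^{-\sqrt2w}).
\]
By symmetry the same bound holds for $\xi\le0$. Next,
\[
\|N(\Theta)-2P\one_E\|_1+\|\Theta''+c\Theta'-\eta B\Theta\|_1\lesssim1+\eta w .
\]
As $\|S\|_\infty\lesssim q$, this gives $\mathcal Z[\Theta]=2PS*\one_E+o(\eta)$. Expanding $u_0$, we obtain in the supremum norm
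\[
\mathcal F(\Theta)=\eta+\tfrac\eta2f'(\Theta-\sqrt3)+c\Theta'-2P\,S*\one_E-\eta B\Theta+o(\eta)=O(\eta).
\]
The function $S*\one_E$ has Lipschitz constant $O(q)$. By \eqref{eq:even} and \eqref{eq:odd}, $2PS*\one_E$ equals $\eta m(I(s)\mp\bar a)+o(\eta)$ at $\xi_\pm$. Using $\int f'(U)U'=0$, $2\sqrt2c=P\eta s$ and \eqref{eq:B}, we find
\begin{equation}\label{eq:proj}
\frac{\ip{\mathcal F(\Theta)}{e_\pm}}{P\eta}=h\mp s-m\bigl(I(s)\mp\bar a\bigr)+o(1).
\end{equation}

\paragraph{Step 2: The correction.}
Let $\mathcal L=\partial^2+f'(\Theta-\sqrt3)$, and note that $\|\mathcal Le_\pm\|_1\to0$. For large $w$ and $y\in C_0$, the problem
\[
\mathcal L\varphi=y+\alpha_+e_++\alpha_-e_-,\qquad \ip\varphi{e_\pm}=0
\]
has a unique solution $(\varphi,\alpha)\in C_0^2\times\R^2$, and $\|\varphi\|_{C^2}+|\alpha|\lesssim\|y\|_\infty$.

To see the estimate, suppose that $\|\varphi\|_\infty+|\alpha|=1$ and $\|y\|_\infty\to0$ along a sequence $w\to\infty$. Pairing with $e_\pm$ gives $\alpha\to0$. Translate to a point where $|\varphi|\ge1/2$ and pass to the limit. We get a nonzero bounded solution either of $\varphi''=2\varphi$, or of $\varphi''+f'(U)\varphi=0$ with $\ip\varphi{U'}=0$. Neither exists, since the bounded solutions of the second equation are the multiples of $U'$. Solvability follows because the problem is a compact perturbation of $(\partial^2-2)\oplus\mathrm{Id}$ and so has Fredholm index zero.

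Write $\mathcal F(\Theta+\varphi)=\mathcal F(\Theta)+\mathcal L\varphi+Q(\varphi)$. On any ball $\|\varphi\|_{C^2}\le C_1\eta$, the map $Q:C_0^2\to C_0$ has Lipschitz constant $O(\eta)$. For the terms outside $\mathcal Z$ this is immediate. For $\mathcal Z$ it follows from Lemma \ref{lem}, using
\[
\|S*\varphi''\|_\infty\lesssim q\|\varphi'\|_\infty,\qquad
|N'(\Theta+\varphi)|\lesssim\eta+e_++e_-,\qquad \|S\|_\infty\|e_\pm\|_1\lesssim q .
\]
The contraction principle now gives $\varphi$, continuous in $(s,m)$, such that $\|\varphi\|_{C^2}\lesssim\eta$ and $\mathcal F(\Theta+\varphi)=\alpha_+e_++\alpha_-e_-$.

\paragraph{Step 3: Speed and width.}
The coefficients $\alpha_\pm$ vanish exactly when $\ip{\mathcal F(\Theta+\varphi)}{e_\pm}=0$. The terms $\mathcal L\varphi$ and $Q(\varphi)$ contribute $o(\eta)$ to these pairings. Taking the difference and the sum in \eqref{eq:proj}, and putting $\tau=m\bar a-s$, we are left with
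\[
\tau+o(1)=0,\qquad h-(s+\tau)I(s)/\bar a+o(1)=0 .
\]
Recall that $sI(s)$ is strictly increasing. Given a small $\theta_1>0$, we can therefore choose $\theta_2\in(0,\theta_1)$ so that both expressions change sign across the corresponding faces of the rectangle $|s-s_*|\le\theta_1$, $|\tau|\le\theta_2$, for all small $\eta$. The Poincar\'e--Miranda theorem gives a solution in this rectangle. Since $\theta_1$ is arbitrary, the stated speed and width follow. As $\|p-\Theta\|_{C^1}\to0$, the profile crosses each level in $[-3/2,3/2]$ exactly twice.

It remains to check that $p\in H^2$. Eliminating $Z$ from \eqref{eq:p}--\eqref{eq:Z} gives $p=\mathcal K*N_2(p)$, where
\[
1/\widehat{\mathcal K}=k^2-ick+u_0^2-1+\eta\sigma_{11}+\frac a{\Gamma-ik/q}.
\]
The real part of this symbol is at least $k^2+1$. Both $\widehat{\mathcal K}$ and $1/(\Gamma-ik/q)$ lie in $H^1$, so their kernels are integrable, which justifies the elimination for bounded $p$. The factor $N_2(p)/p$ vanishes at infinity. Split it as $n_1+n_2$, with $n_1$ compactly supported and $\|n_2\|_\infty\|\mathcal K\|_1<1$. A Neumann series applied to $p-\mathcal K*(n_2p)=\mathcal K*(n_1p)$ gives $p\in L^2$. Then $p\in H^2$ and $Z\in H^1$. \qed

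\section{On the origin of the Mexican-hat connectivity}

For a weak network the contributions of the individual connections add up, and each has an elementary form. Let $\|\kappa\|$ be the sum of the total variations of the four measures, and define
\[
\Psi(\ell)=(2-\ell)\,e^{-b_0\ell}-1 .
\]

\begin{corollary}\label{cor:weak}
Let $0<\gamma<4$. As $\|\kappa\|\to0$,
\[
R=1-4\sqrt3\int d\kappa_{11}-4\int\ell e^{-b_0\ell}\,d\kappa_{22}
+2\int\Psi\,d(\kappa_{12}-\kappa_{21})+O(\|\kappa\|^2).
\]
The function $\Psi$ has exactly one zero $\ell_*>0$. It is positive below $\ell_*$ and negative above it.
\end{corollary}

\begin{proof}
Expand \eqref{eq:I} to first order in $a-1$ and $b-b_0$. Use the identity $\pi^{-1}\int b\cos(t\ell)\,(b^2+t^2)^{-1}dt=e^{-b\ell}$ and its derivative in $b$. With $\kappa_\times=\kappa_{12}-\kappa_{21}$ this gives, uniformly in $s$,
\[
I(s)=1+2\int\Bigl[1-\Bigl(1-\frac\ell{2s}\Bigr)e^{-b_0\ell/s}\Bigr]d\kappa_\times
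+2\int\frac\ell s\,e^{-b_0\ell/s}\,d\kappa_{22}+O(\|\kappa\|^2).
\]
We have $s_*=1+O(\|\kappa\|)$, and the integrands are Lipschitz in $s$ near $1$, uniformly in $\ell$. So we may put $s=1$ in them. Now insert this and $\bar a=1+2\int d\kappa_\times+O(\|\kappa\|^2)$ into $R=h^2\bar a/I(s_*)^2$. Finally, $\Psi$ decreases from $1$ to $-1$ on $[0,2]$ and is negative for $\ell\ge2$.
\end{proof}

For the value $\gamma=1/2$ used in \cite{DAH07}, the zero solves $e^{\ell}=2-\ell$. The sign change then occurs at $\delta=\ell_*\lambda\approx0.44\,c_0/\epsilon$.

The corollary also identifies the best weak network. Suppose that the density of $\kappa_{21}$ is bounded in modulus by a prescribed small function of $\ell$. To first order, $R$ is smallest when the density attains this bound with positive sign below $\ell_*$ and negative sign above it. This is an upright Mexican hat. For $\kappa_{12}$ the optimal hat is inverted. These are the two orientations reported in \cite{DAH07}.

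The proof of Theorem \ref{thm} shows where the reversal comes from. Take $K>0$ in the activator equation. If the connection is short compared with the tail, the front draws on the inhibitor just behind the pulse and speeds up. The pulse then widens by the factor $1+2K$. If the connection reaches past the tail, the front receives no signal, while the back feels its own inhibitor amplified by $1+2K$. The pulse narrows by that factor. In both cases propagation fails when the width falls to $\ln(1/\eta)/\sqrt2$.

\section{Discussion}

In the weakly excitable limit, Eq.~\eqref{eq:R} gives the propagation boundary for every symmetric network satisfying \eqref{eq:H}. It accounts for the sign patterns in the simulations of \cite{DAH07,DAH08,SCH09}. Weak self coupling suppresses pulses only with positive strength. In the activator its effect does not depend on the length. In the inhibitor it is strongest at the refractory length $\lambda/b_0$ and fades beyond it. Cross coupling reverses its effect with the length at every admissible strength, and it can lower the critical recovery rate by any prescribed factor.

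The result has three limitations. First, it is asymptotic, with connection lengths measured on the scale of the tail. The simulations cited above use $\epsilon\approx0.1$, where the pulse width and the tail length are comparable, and we claim no quantitative agreement with them. Second, it concerns single pulses and does not exclude bound states with several humps. Third, it decides the existence of pulses, which is what defines $\partial P$. It does not treat their stability or the fate of a given wave after the network is switched on. As pointed out in \cite{DAH08}, such a wave can die even when the controlled medium still supports a pulse.

Within the model, the length that separates protective from harmful cross connections is set by the wave speed and the recovery time of the tissue. The same network may thus hinder SD in one state of the cortex and promote it in another. Whether a similar law governs wave segments in two dimensions remains open.

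\begin{thebibliography}{99}

\bibitem{LAU94} M. Lauritzen, Pathophysiology of the migraine aura: the spreading depression theory, Brain 117 (1994) 199.

\bibitem{DAH07} M. A. Dahlem, F. M. Schneider, A. Panchuk, G. Hiller and E. Sch\"oll, Control of sub-excitable waves in neural networks by nonlocal coupling, arXiv:0707.4619 (2007).

\bibitem{DAH08} M. A. Dahlem, F. M. Schneider and E. Sch\"oll, Failure of feedback as a putative common mechanism of spreading depolarizations in migraine and stroke, Chaos 18 (2008) 026110.

\bibitem{SCH09} F. M. Schneider, E. Sch\"oll and M. A. Dahlem, Controlling the onset of traveling pulses in excitable media by nonlocal spatial coupling and time-delayed feedback, Chaos 19 (2009) 015110.

\bibitem{BAC14} C. A. Bachmair and E. Sch\"oll, Nonlocal control of pulse propagation in excitable media, Eur. Phys. J. B 87 (2014) 276.

\bibitem{FAY15} G. Faye and A. Scheel, Existence of pulses in excitable media with nonlocal coupling, Adv. Math. 270 (2015) 400.

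\bibitem{FIT61} R. FitzHugh, Impulses and physiological states in theoretical models of nerve membrane, Biophys. J. 1 (1961) 445.

\bibitem{NAG62} J. Nagumo, S. Arimoto and S. Yoshizawa, An active pulse transmission line simulating nerve axon, Proc. IRE 50 (1962) 2061.

\bibitem{TYS88} J. J. Tyson and J. P. Keener, Singular perturbation theory of traveling waves in excitable media (a review), Physica D 32 (1988) 327.

\bibitem{HAK99} V. Hakim and A. Karma, Theory of spiral wave dynamics in weakly excitable media: asymptotic reduction to a kinematic model and applications, Phys. Rev. E 60 (1999) 5073.

\bibitem{HAG98} A. Hagberg and E. Meron, Propagation failure in excitable media, Phys. Rev. E 57 (1998) 299.

\bibitem{GOT04} G. A. Gottwald and L. Kramer, On propagation failure in one- and two-dimensional excitable media, Chaos 14 (2004) 855.

\bibitem{KRU97} M. Krupa, B. Sandstede and P. Szmolyan, Fast and slow waves in the FitzHugh--Nagumo equation, J. Differential Equations 133 (1997) 49.

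\bibitem{CAR89} J. Carr and R. L. Pego, Metastable patterns in solutions of $u_t=\epsilon^2u_{xx}-f(u)$, Comm. Pure Appl. Math. 42 (1989) 523.

\end{thebibliography}

\end{document}
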